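\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{natbib}
\newtheoremstyle{mathfin}{3pt}{3pt}{\itshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{mathfin}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\zu}{\overline{z}}
\newcommand{\zl}{\underline{z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A pathwise and sharp Dybvig-Ingersoll-Ross Theorem]{A pathwise and
sharp form of the Dybvig-Ingersoll-Ross Theorem: How far can long rates fall?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long rates are shown to have almost surely non-decreasing paths, under a weak
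no-arbitrage condition and without assuming that yields converge. An exact
series test determines how far the yield of a large integer maturity $T$ can
fall: by about $\ln T/T$ from a given date, and by about $2\ln T/T$ from
exceptional dates. Conversely, every non-decreasing progressive process is the
long forward rate of an arbitrage-free model.
\end{abstract}

\maketitle

\section{Introduction}

How much freedom does the absence of arbitrage leave to the long end of the
yield curve $T\mapsto z(t,T)$? According to \citet*{DIR:96}, long rates cannot
fall. Their argument was revisited by \citet*{McC:00}, and \citet*{HKT:02}
proved the statement for every model with a martingale measure: if the long
rate $z_L$ exists at two dates $s\leq t$, then $z_L(s)\leq z_L(t)$ a.s.
\citet*{GS:12} removed the existence assumption by passing to the limit
superior; see also \citet*{Sch:08} and \citet*{BH:18}. \citet*{KP:12} need only
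a supermartingale deflator, and they show that $T(z(s,T)-z(t,T))$ is bounded
above in probability where the yields at date $t$ are bounded below in
probability.

These theorems compare two dates fixed in advance. They do not say that a
\emph{path} of the long rate cannot fall, because the null set depends on the
dates and long rates need not be right- or left-continuous. Nor do they give an
almost sure bound at finite maturities, or tell whether monotonicity is the only
restriction. The present note settles these three points, assuming only that
strategies which buy once and sell once make no unbounded profit.

We show that the upper long rate always has non-decreasing paths, and that the
lower one can fall by at most the exponential growth rate of the number of
maturities (Theorem~\ref{path}). For integer maturities and bounded yields, the
estimate
\[
\sup_{0\leq s\leq t\leq H}\bigl(z(s,n)-z(t,n)\bigr)\leq\eps(n)
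\quad\text{for all large $n$}
\]
holds a.s.\ in every arbitrage-free continuous time model if and only if
$\sum_n ne^{-n\eps(n)}<\infty$. For a fixed date $s$ the criterion is
$\sum_n e^{-n\eps(n)}<\infty$ (Theorems~\ref{test} and~\ref{sharp}). Both tests
are sharp already for models driven by one Brownian motion, with positive and
uniformly convergent forward rates. Finally, monotonicity characterizes long
rates (Theorem~\ref{converse}). For a continuum of maturities part of this
picture survives (Theorem~\ref{real}) and part of it is false
(Examples~\ref{exlower} and~\ref{excliff}).

\section{Interest Rate models}

Let $(\Omega,\FF,\PP)$ be a probability space with a filtration
$(\FF_t)_{t\geq0}$, in discrete or continuous time. The usual conditions are not
required. Let $\TT\subset(0,\infty)$ be a countable unbounded set of maturities.
For $T\in\TT$ the bond price $P(t,T)$, $0\leq t\leq T$, is an adapted process
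with strictly positive, right-continuous paths. The yield and the lower and
upper long rates are
\[
z(t,T)=-\frac{\ln P(t,T)}{T-t},\qquad
\zl(t)=\liminf_{T\to\infty}z(t,T),\qquad
\zu(t)=\limsup_{T\to\infty}z(t,T).
\]
Unless stated otherwise $T$ runs through $\TT$. Long rates may be infinite.

A \emph{trade} with horizon $H\in\NN$ consists of stopping times
$\sigma\leq\tau\leq H$ and an $\FF_\sigma$-measurable maturity
$S\in\TT\cap(H,\infty)$, all three taking finitely many values. Its
\emph{return} is $P(\tau,S)/P(\sigma,S)$. Let $\mathcal K_H$ be the set of finite
convex combinations of such returns. Our no-arbitrage condition is
\begin{equation}\tag{NUP}
\mathcal K_H\text{ is bounded in probability for every }H\in\NN.
\end{equation}
This is a weak variant of ``no unbounded profit with bounded risk'', see
\citet*{KK:07} and, for simple long-only strategies, \citet*{KP:11}. It involves
neither short sales nor reinvestment.

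By a \emph{martingale model} we mean the setting of \citet*{HKT:02}. There are a
bank account $B$, generated by an adapted short rate of arbitrary sign, and a
measure $Q$, equivalent to $\PP$ on each $\FF_t$, such that $B_t/B_T$ is
$Q$-integrable and $P(t,T)=E_Q(B_t/B_T\,|\,\FF_t)$. The next lemma covers these
models, with $Y=1/B$, and those of \citet*{KP:12}, with $Q=\PP$.

\begin{lemma}\label{deflator}
Let $Q$ be equivalent to $\PP$ on each $\FF_t$. Let $Y$ be an adapted, positive,
right-continuous process whose paths are locally bounded and locally bounded
away from zero. If $Y_tP(t,T)$ is a $Q$-supermartingale for each $T\in\TT$, then
{\rm(NUP)} holds.
\end{lemma}

\begin{proof}
For a trade, optional sampling on each of the sets $\{S=T\}\in\FF_\sigma$ shows
that $Y_\tau P(\tau,S)/(Y_\sigma P(\sigma,S))$ has $Q$-expectation at most $1$.
Put $\Gamma=\sup_{t\leq H}Y_t/\inf_{t\leq H}Y_t$. Every $V\in\mathcal K_H$ is
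then at most $\Gamma U$ for some $U\geq0$ with $E_Q(U)\leq1$. Hence
$Q(V>x^2)\leq Q(\Gamma>x)+1/x$, and $\PP\sim Q$ on $\FF_H$.
\end{proof}

Condition (NUP) persists if the prices are multiplied by factors which are
bounded and bounded away from zero, uniformly in $t\leq H<T$. So, unlike a
deflator, it does not force ratios of bond prices to be semimartingales.

\subsection{Discrete Case}

Here $\TT=\NN$. The zero coupon rate with discrete compounding is
$e^{z(t,T)}-1$, so monotonicity does not depend on the compounding convention.

\subsection{Continuous Case}

We say that a model \emph{has forward rates} if prices are given for all real
maturities and, outside one null set,
\[
P(t,T)=\exp\left(-\int_t^Tf(t,u)\,du\right)\quad\text{for all }t\leq T.
\]
Then $z(t,T)$ is continuous in $T$, so the long rates along real and along
rational maturities coincide. If $f(t,T)$ converges as $T\to\infty$, then
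$z(t,T)$ has the same limit. Results on yields therefore apply to long forward
rates whenever these exist.

\section{Long Rates never fall along a path}

We measure the density of the maturities by
\[
h=\limsup_{x\to\infty}\frac1x\ln\#\{T\in\TT:T\leq x\}\in[0,\infty].
\]

\begin{theorem}\label{path}
Assume {\rm(NUP)}. Outside one null set we have, for all $s\leq t$,
\[
\zu(s)\leq\zu(t)\qquad\text{and, if $h<\infty$,}\qquad \zl(s)\leq\zl(t)+h.
\]
In particular, for $\TT=\NN$ both long rates have a.s.\ non-decreasing paths.
\end{theorem}

For the quantitative statement write $x^K=\max(-K,\min(x,K))$. Given
$H,K\in\NN$, put
\[
\Delta_s(T)=\sup_{s\leq t\leq H}\bigl(z^K(s,T)-z^K(t,T)\bigr),\qquad
\Delta(T)=\sup_{0\leq s\leq H}\Delta_s(T).
\]

\begin{theorem}\label{test}
Assume {\rm(NUP)}, and let $H,K\in\NN$ and $\eps:\TT\to(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\sum_{T\in\TT}e^{-T\eps(T)}<\infty$ and $s\leq H$ is fixed, then
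a.s.\ $\Delta_s(T)\leq\eps(T)$ for all large $T$.
\item[(ii)] If $\sum_{T\in\TT}Te^{-T\eps(T)}<\infty$, then a.s.\
$\Delta(T)\leq\eps(T)$ for all large $T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rates}
Assume {\rm(NUP)} with $\TT=\NN$. Almost surely on
$\{\zl(0)>-\infty,\ \zu(H)<\infty\}$ the truncation can be omitted in
Theorem~\ref{test}, and
\begin{align}
\limsup_{T\to\infty}\frac{T}{\ln T}\sup_{t\in[s,H]}
\bigl(z(s,T)-z(t,T)\bigr)&\leq1\quad\text{for each fixed $s$},\label{one}\\
\limsup_{T\to\infty}\frac{T}{\ln T}\sup_{0\leq s\leq t\leq H}
\bigl(z(s,T)-z(t,T)\bigr)&\leq2.\label{two}
\end{align}
If, in continuous time, $z(t,T)$ converges a.s.\ for each rational $t$, then
a.s.\ it converges for all but countably many $t$. The convergence is then
uniform on $[0,H]$, a.s.\ on the event that $\zu$ is finite and continuous
there.
\end{corollary}

\begin{theorem}\label{real}
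Consider a model with forward rates which satisfies {\rm(NUP)} for the rational
maturities, and let $T\to\infty$ through the reals.
\begin{enumerate}
\item[(i)] The paths of $\zu$ are a.s.\ non-decreasing.
\item[(ii)] If $f\geq0$, so are those of $\zl$, and \eqref{one} holds a.s.\ on
$\{\zu(s)<\infty\}$.
\item[(iii)] If $\sup_{t\leq H,\,T\geq t}|f(t,T)|<\infty$ a.s., then \eqref{two}
holds a.s.
\end{enumerate}
\end{theorem}

All these results come from one lemma. It combines Doob's upcrossing strategy
with the device, going back to \citet*{Vil:39}, of spreading a unit of capital
over countably many bets. Financially, we place limit orders on many bonds at
many price levels. The strategies are non-anticipative.

\begin{lemma}\label{orders}
Assume {\rm(NUP)} and fix $H\in\NN$ and a date $u\leq H$. Let $(w_i)_{i\in I}$
be a countable family of positive numbers with $\sum_i w_i<\infty$. For
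$i\in I$ and $T\in\TT\cap(H,\infty)$ let $c_i(T)$ be $\FF_u$-measurable with
values in $(0,\infty]$, and put
\[
X^i_t=\inf_{T\in\TT,\,T>H}c_i(T)P(t,T),\qquad u\leq t\leq H.
\]
Then a.s.\ there are only finitely many $i$ such that
\begin{equation}\label{cross}
X^i_s<w_i\quad\text{and}\quad X^i_t>1\qquad\text{for some }u\leq s\leq t\leq H.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $I=\NN$ and that all $w_i<1$. Enumerate $\TT\cap(H,\infty)$
as $T_1,T_2,\dots$, and put $X^{i,k}_t=\min_{l\leq k}c_i(T_l)P(t,T_l)$. These
processes are adapted and right-continuous, and they decrease to $X^i$ as
$k\to\infty$. Let $G_1\subset G_2\subset\cdots$ be finite sets of dates in
$[u,H]$ which contain $H$ and whose union is dense among these dates. Let
$N_{k,m}$ be the number of $i\leq k$ for which $X^{i,k}$ satisfies \eqref{cross}
with $s,t\in G_m$.

Fix $k$ and $m$. For $i\leq k$ let $\sigma_i$ be the first date in $G_m$ with
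$X^{i,k}<w_i$, and let $\tau_i$ be the first date in $G_m$ from $\sigma_i$ on
with $X^{i,k}>1$. Either is set to $H$ if there is no such date. Let $S_i$ be
the first of $T_1,\dots,T_k$ which attains the minimum $X^{i,k}_{\sigma_i}$.
This defines a trade. If $i$ is counted in $N_{k,m}$, then $c_i(S_i)<\infty$ and
\[
\frac{P(\tau_i,S_i)}{P(\sigma_i,S_i)}\geq
\frac{X^{i,k}_{\tau_i}}{X^{i,k}_{\sigma_i}}>\frac1{w_i}.
\]
With $w=\sum_iw_i$ we get $N_{k,m}\leq wV$ for some $V\in\mathcal K_H$. Hence
\[
\PP(N_{k,m}>x)\leq\sup_{V\in\mathcal K_H}\PP(wV>x),
\]
and the right side tends to $0$ as $x\to\infty$. The same bound holds for the
increasing limit $N_k=\lim_mN_{k,m}$ and, by Fatou's Lemma, for $\liminf_kN_k$.
So $\liminf_kN_k<\infty$ a.s.

If $X^i$ satisfies \eqref{cross}, then so does $X^{i,k}$ for all large $k$, with
the same $s<t$. By right-continuity these dates can be moved into
$\bigcup_mG_m$. Thus $i$ is counted in $N_k$ for all large $k$, and the number
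of such $i$ is at most $\liminf_kN_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
Put $w_T=\exp(2KH+1-T\eps(T))$. Under either hypothesis $w_T<1$ for all but
finitely many $T>H$, and we consider only these maturities. Let
$y(t,T)=-T^{-1}\ln P(t,T)=(1-t/T)z(t,T)$. Then $|y^K-z^K|\leq KH/T$ for
$t\leq H$.

Suppose that $z^K(s,T)-z^K(t,T)>\eps(T)$ for some $s\leq t\leq H$. Then
\[
T\bigl(y^K(s,T)-y^K(t,T)\bigr)>1-\ln w_T>0.
\]
In particular $y^K(s,T)>-K$ and $y^K(t,T)<K$, so that $y(s,T)\geq y^K(s,T)$ and
$y(t,T)\leq y^K(t,T)$. With $a=Ty^K(s,T)\in[-KT,KT]$ this gives
\begin{equation}\label{rise}
P(s,T)\leq e^{-a},\qquad P(t,T)>e^{1-a}/w_T.
\end{equation}

For (i) apply Lemma~\ref{orders} with $u=s$ to the processes
$X^T_t=w_TP(t,T)/(eP(s,T))$ and the weights $w_T$. (The coefficients of all
other maturities are infinite.) By \eqref{rise}, $X^T_s<w_T$ and $X^T_t>1$,
which a.s.\ happens for only finitely many $T$.

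For (ii) apply the lemma with $u=0$ to $X^{(T,k)}_t=w_Te^kP(t,T)$, where $k$
runs through the integers with $|k|\leq KT+1$ and $(T,k)$ has weight $w_T$. The
total weight is at most $\sum_T(2KT+3)w_T<\infty$. For the integer $k$ with
$k<a\leq k+1$, \eqref{rise} gives $X^{(T,k)}_s<w_T$ and $X^{(T,k)}_t>1$. Again
this a.s.\ happens for only finitely many $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path}]
Fix $H\in\NN$ and a rational $a$. Apply Lemma~\ref{orders} with $u=0$,
$w_n=n^{-2}$ and
\[
X^n_t=\inf_{T\in\TT,\,T\geq n}e^{aT}P(t,T),\qquad n>H.
\]
Outside the null set of the lemma, let $s\leq t\leq H$ and $\zu(s)>a$. Then
$X^n_s=0$ for every $n$, so $X^n_t\leq1$ for all large $n$. Hence
$e^{aT}P(t,T)$ does not tend to infinity, which forces $\zu(t)\geq a$. Taking
the union of the null sets over $H$ and $a$ proves the first assertion.

If $h<\infty$ and $\delta>0$, then $\sum_{T\in\TT}Te^{-(h+\delta)T}<\infty$.
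Truncation commutes with the limit inferior, so Theorem~\ref{test}(ii) gives
a.s.\ $\zl(s)^K\leq\zl(t)^K+h+\delta$ for all $s\leq t\leq H$. Let
$H,K\to\infty$ and $\delta\to0$ along sequences.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates}]
Theorem~\ref{test}(ii) with $\eps=1$ holds a.s.\ for all $K\in\NN$ at once. On
the given event choose $K$ with $\zl(0)>2-K$ and $\zu(H)<K-2$. For large $T$ and
all $t\leq H$ we then have
\[
-K<z^K(0,T)-1\leq z^K(t,T)\leq z^K(H,T)+1<K,
\]
so the truncation has no effect. The choice $\eps(T)=c\ln T/T$ for $T\geq2$,
with $c>1$ and $c>2$ respectively, gives \eqref{one} and \eqref{two}.

If the monotone functions $\zl\leq\zu$ agree on the rationals, then
$\zl(t)\geq\zu(t-)$ for $t>0$, so they agree at every continuity point of $\zu$.
Suppose that $\zu$ is finite and continuous on $[0,H]$, and take a rational
partition $(t_i)$ of $[0,H]$ on whose intervals $\zu$ varies little. By
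\eqref{two}, $z(t_i,T)-o(1)\leq z(t,T)\leq z(t_{i+1},T)+o(1)$ uniformly in
$t\in[t_i,t_{i+1}]$. This proves uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Part (i) is Theorem~\ref{path} for the rational maturities. Part (iii) follows
from Corollary~\ref{rates}, because $|f|\leq F$ implies $|z|\leq F$ and
$|z(t,T)-z(t,\lceil T\rceil)|\leq2F/(T-H)$.

Now let $f\geq0$. Then $(T-t)z(t,T)$ is non-negative and non-decreasing in $T$.
So $\zl$ can be computed along the integers, and Theorem~\ref{path} applies.
Moreover
\[
(T-s)\bigl(z(s,T)-z(t,T)\bigr)=\ln\frac{P(t,T)}{P(s,T)}-(t-s)z(t,T)
\leq\ln\frac{P(t,T)}{P(s,T)}.
\]
Where $P(s,T)$ does not tend to $0$, the right side is bounded above and
\eqref{one} is clear. For the other case apply Lemma~\ref{orders} with $u=s$ and
$w_k=k^{-1-\delta}$, $k\in\NN$, where $\delta>0$. Take $c_k(T)=w_ke^{k-1}$ if
$P(s,T)>e^{-k}$, and $c_k(T)=\infty$ otherwise. For large $k$ the smallest real
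$S_k$ with $P(s,S_k)=e^{-k}$ exceeds $H$, and $X^k_t=w_ke^{k-1}P(t,S_k)$ by
continuity and monotonicity in the maturity. Since $X^k_s<w_k$, we have a.s.\
$P(t,S_k)\leq e^{1-k}k^{1+\delta}$ for all large $k$ and all $t\in[s,H]$.

Given a large real $T$, take $k=\lfloor-\ln P(s,T)\rfloor$. Then $T\geq S_k$, so
\[
P(t,T)\leq P(t,S_k)\leq e^2k^{1+\delta}P(s,T).
\]
On $\{\zu(s)<\infty\}$ we have $k=O(T)$, and $\delta\to0$ gives \eqref{one}.
\end{proof}

\section{The results are best possible}

In this section time is continuous, and all martingale models that we construct
have $Q=\PP$. We first show that both series tests are exact.

\begin{theorem}\label{sharp}
Let $\kappa\in\{0,1\}$ and let $\eps:\NN\to(0,\infty)$ satisfy
$\sum_nn^\kappa e^{-n\eps(n)}=\infty$. On the augmented filtration of one
Brownian motion there is a martingale model with continuous prices and forward
rates $\frac12\leq f\leq\frac32$, such that $f(t,T)\to1$ as $T\to\infty$,
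uniformly in $t$ and $\omega$, and such that a.s.\ the inequality
\begin{equation}\label{fall}
z(s,n)-z(1,n)>\eps(n)
\end{equation}
holds for infinitely many $n\in\NN$
\begin{enumerate}
\item[(i)] at $s=0$, if $\kappa=0$;
\item[(ii)] at every $s$ in a random dense $G_\delta$-subset of $[0,1]$, if
$\kappa=1$.
\end{enumerate}
\end{theorem}

The choice $\eps(n)=(1+\kappa)\ln n/n$, $n\geq2$, shows that the constants in
\eqref{one} and \eqref{two} are attained. In the model for (ii) with this $\eps$,
each fixed date obeys \eqref{one}, while a dense set of random dates does not.
This resembles the fast times of Brownian motion studied by \citet*{OT:74}.

The idea is that a bond of maturity $n$ can lose a fixed fraction of its value
about $n$ times before its yield changes noticeably. Each loss pays for one
chance of a large gain. The work lies in keeping the forward curve flat.

\begin{proof}
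\emph{Step 1: blocks of maturities.} Put $g_n=e^{1+n\eps(n)}$. For $j\in\NN$ let
\[
N=2^j,\qquad m=N^\kappa,\qquad J_j=\{n\in\NN:N\leq n<2N,\ g_n\leq n^3\},\qquad
\rho_j=m\sum_{n\in J_j}\frac1{g_n}.
\]
The $n$ with $g_n>n^3$ contribute a finite amount to $\sum n^\kappa/g_n$, so
$\sum_j\rho_j=\infty$. Hence $\sum_j\min(1,\rho_j)$ diverges along some residue
class modulo $3$. Choose $\delta_j\geq2^{-j/2}$ tending to $0$ so slowly that
\begin{equation}\label{div}
\sum_j\delta_j^2\min(1,\rho_j)=\infty
\end{equation}
along this class. From now on we use only those $j$ in the class which are so
large that $\delta_j\leq1/40$ and $3\ln(2N)/\delta_j\leq N/4$. Their blocks
$[N/2,4N]$ have disjoint interiors. We often drop the index $j$.

\emph{Step 2: one bet.} Define a probability distribution on $J\cup\{*,0\}$ by
\[
p_n=\frac{\delta^2}{8g_n\max(1,\rho)}\quad(n\in J),\qquad
p_*=\frac1{4N},\qquad p_0=1-q-p_*,\qquad\text{where }q=\sum_{n\in J}p_n.
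\]
Then $mq=\delta^2\min(1,\rho)/8$ and $p_0^m\geq1-m(q+p_*)\geq1/2$. For $n\in J$
put
\[
\beta_n(T)=\bigl(g_ne^{-\delta|T-n|}-1\bigr)^+,\qquad
\Sigma=\sum_{n\in J}p_n\beta_n.
\]
These functions vanish outside $[3N/4,3N]$, because $\ln g_n/\delta\leq N/4$.
From $\sum_ne^{-\delta|T-n|}\leq2/(1-e^{-\delta})\leq4/\delta$ we get
$0\leq\Sigma\leq\delta/2$ and $|\Sigma'|\leq\delta^2/2$. Here and below primes
denote right derivatives in $T$.

Let $\lambda$ be the continuous function which is $\delta$ on $[3N/4,3N]$, zero
outside $[N/2,4N]$, and affine on the two remaining intervals. Then
$|\lambda'|\leq4\delta/N$. Put $\beta_0=0$ and
$\beta_*=4N(\lambda-\Sigma)\geq0$. For these choices
\begin{equation}\label{bet}
\sum_{x\in J\cup\{*,0\}}p_x\beta_x=\lambda,\qquad
\frac{|\beta_x'|}{1+\beta_x}\leq16\delta\quad\text{for all }x.
\end{equation}
Only $x=*$ needs checking. On $[3N/4,3N)$ the quotient is at most
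$|\Sigma'|/(\delta-\Sigma)\leq\delta$, and elsewhere it is at most
$4N|\lambda'|\leq16\delta$.

\emph{Step 3: the model.} Let $W$ be the Brownian motion. Its Haar coefficients
\[
Z_{j,i}=\sqrt N\,\bigl(2W_{(i-1/2)/N}-W_{(i-1)/N}-W_{i/N}\bigr),
\qquad1\leq i\leq N,
\]
are independent standard normal variables, for all $j$ and $i$ jointly.
Moreover $Z_{j,i}$ is $\FF_{i/N}$-measurable and independent of $\FF_{(i-1)/N}$.
For $i\leq m$ let $\xi_i=\xi_{j,i}$ be a function of $Z_{j,i}$ with distribution
$(p_x)$. Let $\nu$ be the first $i$ with $\xi_i\neq0$, and $\nu=m$ if there is
none. On the block put
\[
L(T)=\prod_{i=1}^{\nu}\frac{1+\beta_{\xi_i}(T)}{1+\lambda(T)}
=\frac{1+\beta_{\xi_\nu}(T)}{(1+\lambda(T))^{\nu}},
\]
and put $L=1$ outside all blocks. Then $L$ is continuous, $\FF_1$-measurable and
equal to $1$ on $[0,1]$. By \eqref{bet} it is a stopped product of independent
factors with mean one, and $|L'|\leq20\delta_jL$ on the $j$-th block.

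On each block $L$ is one of finitely many deterministic functions. So
$L_t(T)=E(L(T)\,|\,\FF_t)$ is a convex combination of these functions, whose
weights are continuous martingales. It satisfies $|L_t'|\leq20\delta_jL_t$ as
well. The bank account $B_T=e^T/L(T)$ has an adapted short rate with values in
$[\frac12,\frac32]$, and it generates the martingale model
\[
P(t,T)=B_te^{-T}L_t(T),\qquad f(t,T)=1-L_t'(T)/L_t(T).
\]
The forward rates have the stated properties, and
$z(t,T)=1-\ln L_t(T)/(T-t)$ for $t\leq1$.

\emph{Step 4: the falls.} The events
$E_{j,i}=\{\xi_1=\dots=\xi_{i-1}=0,\ \xi_i\in J\}$, $i\leq m$, are disjoint, and
each has probability at least $q/2$. On $E_{j,i}$ put $n=\xi_i$ and
$s=(i-1)/N$. Then $L_s(n)=(1+\delta)^{1-i}$ and $L_1(n)=g_n(1+\delta)^{-i}$.
Since $i-1\leq n-s$,
\[
(n-1)\bigl(z(s,n)-z(1,n)\bigr)
=\ln\frac{L_1(n)}{L_s(n)}+\frac{1-s}{n-s}\ln L_s(n)
\geq\ln g_n-2\delta>n\eps(n),
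\]
so \eqref{fall} holds. Different blocks are independent. If $\kappa=0$, then
\eqref{div} and the second Borel-Cantelli Lemma show that a.s.\ infinitely many
$E_{j,1}$ occur. This proves (i).

Let $\kappa=1$ and let $D\subset[0,1]$ be a dyadic interval. For large $j$ the
union of the $E_{j,i}$ with $(i-1)/N\in D$ has probability at least $|D|mq/2$.
By \eqref{div}, a.s.\ infinitely many of these unions occur, for every $D$.
Hence for each $k\geq2$ the set of $s\in[0,1]$ satisfying \eqref{fall} for some
$n\geq k$ is dense. It is also open, and Baire's Theorem gives (ii).
\end{proof}

We turn to the converse of the monotonicity statement. Non-constant long rates
have been computed in particular models, see for instance \citet*{BiH:14}. The
following theorem shows that there is no restriction beyond monotonicity.

\begin{theorem}\label{converse}
\begin{enumerate}
\item[(i)] Let $A$ be a real-valued progressively measurable process with
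non-decreasing paths. On an extension of the filtered probability space there is
a martingale model with forward rates in which, outside one null set,
$\lim_{T\to\infty}f(t,T)=A_t$ for all $t$.
\item[(ii)] Let $y^n$, $n\in\NN$, be adapted c\`adl\`ag processes with
$\sup_n\sup_{t\leq H}|y^n_t|<\infty$ a.s.\ for all $H$. There is a model on an
extension which satisfies {\rm(NUP)} and $\sup_{t\leq H}|z(t,n)-y^n_t|\to0$
a.s.\ for all $H$, if and only if
\[
\sup_{0\leq s\leq t\leq H}(y^n_s-y^n_t)\to0\quad\text{a.s.\ for all }H.
\]
In that case the model can be taken to be a martingale model.
\end{enumerate}
\end{theorem}

The proof rests on the fact that any decline of long bond prices can be
compensated by gains so rare that only finitely many of them ever occur.

\begin{lemma}\label{realize}
Let $C^n$, $n\in\NN$, be real-valued adapted processes with right-continuous,
non-decreasing paths. On an extension there is a martingale model with forward
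rates such that a.s., for every $H$ and all large $n$,
\[
P(t,T)=B_t\exp\bigl(-(n+1-T)C^n_t-(T-n)C^{n+1}_t\bigr),
\qquad t\leq H,\quad n\leq T\leq n+1.
\]
\end{lemma}

\begin{proof}
Choose $K_n\geq1$ with $\PP(|C^n_0|+|C^n_n|>K_n)\leq2^{-n}$. Stop $C^n$ at time
$n-1$ and truncate it at $\pm K_n$. By the Borel-Cantelli Lemma this a.s.\
changes only finitely many $C^n$ on each $[0,H]$. So we may assume that
$|C^n|\leq K_n$ and that $C^n$ is constant from time $n-1$ on.

On a product extension take independent Poisson processes $\Pi^n$ with
intensities $\mu_n=2^{-n}/K_n$, independent of $\FF$. Put
$U^n_t=\Pi^n(C^n_t-C^n_0)$ and enlarge the filtration by these processes. With
$\phi_n(T)=(1-|T-n|)^+$ define
\[
M_t(T)=\prod_{n\geq1}e^{-\phi_n(T)C^n_t}
\left(1+\frac{\phi_n(T)}{\mu_n}\right)^{U^n_t}.
\]
At most two factors differ from $1$. Given $\FF$, the $U^n$ are independent and
have independent Poisson increments, and
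$E[(1+\phi/\mu_n)^{\Pi^n(v)}]=e^{\phi v}$. As $M_0(T)$ is bounded, $M(T)$ is a
c\`adl\`ag martingale. It is bounded below by a positive constant, and it is
constant from time $T$ on.

Put $B_T=1/M_T(T)$. Then $B_0=1$, each $B_T$ is bounded, and $\ln B$ is
continuous and piecewise smooth. Its right derivative at $T$ involves only the
indices $n\leq T+1$, whose processes are constant from time $T$ on. So the short
rate is adapted, and $P(t,T)=B_tM_t(T)$ is a martingale model with forward
rates. Finally $\PP(U^n\not\equiv0)\leq2K_n\mu_n=2^{1-n}$, so a.s.\ $U^n$
vanishes identically for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
(i) For rational $q$ let $\tau_q=\inf\{t:A_t>q\}$. Put $\tau_{q,k}=\tau_q$ if
$\tau_q<\infty$ and $A_{\tau_q}>q$, and $\tau_{q,k}=\tau_q+1/k$ otherwise. Since
$\tau_q\wedge t$ is $\FF_t$-measurable and $A$ is progressive,
\[
\{\tau_{q,k}\leq t\}=\{A_{\tau_q\wedge t}>q\}\cup\{\tau_q\leq t-1/k\}\in\FF_t.
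\]
These events increase to $\{A_t>q\}$ as $k\to\infty$. Enumerate the rationals as
$q_1,q_2,\dots$, and let $A^k_t$ be the maximum of $A_0$ and of those $q_l$ with
$l\leq k$ and $\tau_{q_l,k}\leq t$. Then $A^k$ is adapted, right-continuous and
non-decreasing, and $A^k_t\to A_t$ for every $t$. Apply Lemma~\ref{realize} to
$C^n=A^1+\dots+A^n$. For $t\leq H$ and large $n$ we obtain $f(t,T)=A^{n+1}_t$ on
$n\leq T<n+1$.

(ii) The condition is necessary by \eqref{two}. Conversely, apply
Lemma~\ref{realize} to $C^n_t=n\sup_{s\leq t}y^n_s$. For large $n$, uniformly in
$t\leq H$,
\[
z(t,n)=\frac{C^n_t-\ln B_t}{n-t}=\sup_{s\leq t}y^n_s+O(1/n)=y^n_t+o(1).
\qedhere
\]
\end{proof}

\section{Comments}

By Lemma~\ref{deflator}, Theorem~\ref{path} with $\TT=\NN$ contains the theorem
of \citet*{HKT:02}. In models with a deflator it also contains the monotonicity
of the limit superior due to \citet*{GS:12}, since essential suprema are
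attained along countable sets of maturities. We do not claim that (NUP) follows
from their conditions for a single pair of dates, nor from the conditions on
arbitrage in the limit used there and in \citet*{Sch:08}. The uniform
convergence in Corollary~\ref{rates} is a property which is sometimes assumed,
in probability, in the definition of the long rate; see \citet*{BGH:15}.

For truncated yields, Theorem~\ref{test}(i) implies the order $1/T$ in
probability of \citet*{KP:12}. Otherwise there would be $T_k\uparrow\infty$ with
$\PP(T_k\Delta_s(T_k)>k)$ bounded away from zero, which contradicts the test for
$\TT=\{T_k\}$ and $\eps(T_k)=k/T_k$. Theorem~\ref{sharp} shows that the order
$1/T$ does not hold almost surely. Some truncation is needed in
Theorem~\ref{test}: in their example $B_t=e^{-t^2}$ one has
$z(s,T)-z(t,T)=t-s$.

In discrete time there are only finitely many dates before $H$, so the first
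series test already gives the uniform bound. It remains sharp, as one sees by
restricting the model of Theorem~\ref{sharp}(i) to integer dates. The models in
Theorem~\ref{converse} may have negative rates, and we have not tried to avoid
this.

We close with two martingale models, again with $Q=\PP$. The first shows that
the constant $h$ in Theorem~\ref{path} cannot be lowered, and that the lower
long rate along real maturities can fall if rates may be negative.

\begin{example}\label{exlower}
Let $\TT=\{T_1<T_2<\cdots\}\subset(2,\infty)$ with $T_i\to\infty$, and let
$0<a<h$. Then $\sum_ie^{-aT_i}=\infty$. Take independent events $E_i$ with
probabilities $e^{-aT_i}$, all revealed at time $1$. Let $1/B$ equal $1$ on
$[0,2]$, take the value $(1+e^{aT_i}1_{E_i})/2$ at $T_i$, and be affine in
between. Then $P(0,T)=1$ and $P(1,T)=1/B_T$ for all $T\geq1$. Almost surely
infinitely many $E_i$ occur, so $\zl(0)=0$ and $\zl(1)=-a$.
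\end{example}

The second shows that bounded forward rates cannot be replaced by non-negative
ones in Theorem~\ref{real}(iii), even if the long rates are finite and constant.
The largest fall then need not tend to zero at all.

\begin{example}\label{excliff}
Let $\xi_1,\xi_2,\dots$ be independent and uniform on $(0,1)$, and let the
filtration be generated by the processes $1_{\{\xi_j\leq t\}}$. Put
$a_j=\exp(-2^j)$ and $T_j=2^j+1-\xi_j$. Let $1/B_T=e^{-T}$ on $[0,2]$. On
$[2^j,2^{j+1}]$ let $1/B$ equal $a_j$ up to $T_j$, decrease linearly to $a_{j+1}$
on $[T_j,T_j+a_{j+1}]$, and stay there. For $T$ in this block and $t<\xi_j$, the
price $P(t,T)$ is obtained by averaging $B_t/B_T$ over a uniform value of $\xi_j$
in $(t,1)$. For $t\geq\xi_j$ it is $B_t/B_T$. Thus $f\geq0$, and along real
maturities $\zl\equiv1$ and $\zu\equiv2$.

Let $s\in(0,1)$ lie in $I_j=(\xi_j-a_{j+1},\xi_j)$. In the average defining
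$P(s,T_j)$, the quantity $1/B_{T_j}$ is at most $1$, and it equals $a_{j+1}$
outside a set of length at most $2a_{j+1}$. Therefore
\[
P(s,T_j)\leq\frac{3e\,a_{j+1}}{1-s},\qquad\text{whereas}\qquad
P(1,T_j)=e\,a_j.
\]
Almost surely $\bigcup_{j\geq k}I_j$ is dense in $(0,1)$ for every $k$. By
Baire's Theorem a dense set of dates $s$ lies in infinitely many $I_j$, and each
of these dates satisfies
\[
\limsup_{T\to\infty}\bigl(z(s,T)-z(1,T)\bigr)\geq1.
\]
Yet every fixed date a.s.\ satisfies \eqref{one}, by Theorem~\ref{real}(ii).
\end{example}

\end{document}
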